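\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\begin{center}
{\Large\bf How Many Flavors of Quantum Hair\\[2mm] Can a Black Hole Have?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that a single higher-dimensional antisymmetric tensor field can give a black hole a number of independent Aharonov-Bohm charges proportional to the number $N$ of Kaluza-Klein states below the cutoff. This growth is optimal. The black holes are exact non-linear solutions, their sources obey the null energy condition, and the hair-providing field has no massless mode. We also show that the null energy condition imposes a hidden area law. With $n$ extra dimensions and warp ratio $w$, the number of flavors is at most $C_n w^{n+2}N^{1-1/n}$, with no assumption of symmetry. A warp ratio growing as a power of $N$ is therefore necessary for the maximal growth, and in our solutions it suffices. At bounded warping we construct black holes with of order $N^{1-2/n}$ flavors.
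\end{abstract}

\section{Introduction}

The classical no-hair theorems \cite{nohair} leave room for charges that only an interference experiment can measure. Such quantum hair exists for axions \cite{axion} and for discrete gauge symmetries \cite{discrete}, and Dvali proposed it for massive spin-2 fields \cite{spin2}. In \cite{flavors} he asked whether the many massive tensor fields of a Kaluza-Klein (KK) theory supply equally many flavors of hair. For a translation-invariant circle, in the linear approximation, he found that a whole tower yields at most one measurable charge. For the Kalb-Ramond field that charge resides in the zero mode. The possible variety on other backgrounds was left open.

In this paper we determine how large this variety can be. Consider a $p$-form gauge field on the background
\begin{equation}\label{metric}
ds^2=e^{2A(y)}\,(g_X+g),
\end{equation}
where $g_X$ is the Minkowski or the Kerr metric, and $g$ is a smooth metric on a closed, connected, oriented $n$-manifold $Y$. Let $F$ be the number of independent Aharonov-Bohm charges of the black hole. We shall compare it with
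\begin{equation}\label{Nw}
N=\Vol(Y,g)/\ell^n,\qquad w=e^{\max A-\min A}.
\end{equation}
Here $\ell$ is a cutoff length that resolves the background, in the sense of (\ref{resolved}) below. Up to a constant factor, $N$ is the number of KK gravitons below the cutoff. Our results are the following.

\medskip\noindent
{\bf (I)} {\it Let $n\ge5$, $4\le p\le n-1$ and $q\ge2$. There are backgrounds with arbitrarily large $N$ that obey the null energy condition, in which the $p$-form has no massless mode, and whose group of hair charges is finite and contains $(\Z_q)^k$ with}
\begin{equation}\label{I}
k\ge c\,N .
\end{equation}
{\it Every value of the charges is carried by an exact black hole solution.}

\medskip\noindent
{\bf (II)} {\it For all $n\ge1$ and $p\ge2$, every background has $F\le CN$. If it obeys the null energy condition, then also}
\begin{equation}\label{II}
F\le C\,w^{n+2}\,N^{1-1/n}.
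\end{equation}

\medskip\noindent
{\bf (III)} {\it Statement (I) holds with $w$ bounded independently of $N$, if (\ref{I}) is replaced by $k\ge c\,N^{1-2/n}$.}

\medskip
The constants $C$ depend only on $n$, and the constants $c>0$ only on $n,p,q$. Thus the maximal number of flavors is of order $N$, and it is reached with massive fields alone. The case $p=n-1$ is the dual description of a three-form. For $n=1$, the bound (\ref{II}) does not grow with $N$, in agreement with \cite{flavors}. It extends that constraint to any number of extra dimensions, with an energy condition in place of translation invariance.

The physical picture is simple. Each flavor needs a piece of topology in $Y$, and each such piece costs a cell of size $\ell$. It also destroys a cell's worth of the area of any light front that sweeps across $Y$. The energy condition limits how much area the front can regain. At mild warping the flavors are therefore counted by an area. In a strongly warped throat, area and volume can be comparable, and a finite fraction of all cells can be used.

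Let us describe the closest earlier work. The relation between torsion homology and discrete charges of massive KK modes is known \cite{torsion}, and Section 2 only adapts it to our setting. Black hole evaporation arguments limit the number and periodicity of such charges in terms of the Planck mass \cite{species}. There are also bounds on discrete symmetries in extended supergravity \cite{sugra}. These results do not say how many charges one tower can supply. The null energy condition for (\ref{metric}) is the weighted Ricci bound used in \cite{DLT} to constrain KK masses.

On the geometric side, the estimate $F\le CN$ is standard, and positive Ricci curvature is known to allow unbounded Betti numbers \cite{SY}. Local insertion of topology under weighted Ricci bounds was developed by Reiser and Tripaldi \cite{RT}, with a related construction in \cite{HNW}. We use a version of this tool. The new statements are the growth rates in (I) and (III) and the area law (\ref{II}).

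\section{The Essence of the Flavor Counting}

Let $C_p$ be a $p$-form with gauge group $U(1)$, coupled to probe $(p-1)$-branes. Quantum hair is a configuration with $dC_p=0$ that is not globally pure gauge. It solves the field equation and has zero energy-momentum tensor.

Such flat fields are classified up to gauge transformations by their holonomies on $p$-cycles, and every homomorphism from the $p$-th integral homology group to $U(1)$ occurs \cite{CS}. The black hole exterior $X$ retracts onto a two-sphere, so
\begin{equation}
H_p(X\times Y;\Z)=H_p(Y;\Z)\oplus H_{p-2}(Y;\Z).
\end{equation}
Holonomies on the first summand are parameters of the vacuum. The second summand consists of the cycles $S^2\times\Sigma$, and gives the group of hair charges
\begin{equation}\label{hair}
\mathcal H=\mathrm{Hom}\big(H_{p-2}(Y;\Z),\,U(1)\big).
\end{equation}
These fields extend through the horizon, where the topology is the same.

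A brane wrapped on a $(p-2)$-cycle $\Sigma\subset Y$ is a string in four dimensions. When it lassoes a black hole with hair $\alpha\in\mathcal H$, it sweeps out $S^2\times\Sigma$ and acquires the phase $\alpha(\Sigma)$. This phase is gauge invariant and is unchanged by deformations of the world volume. By (\ref{hair}), such experiments distinguish all elements of $\mathcal H$. We therefore define
\begin{equation}
F=\text{the minimal number of generators of } H_{p-2}(Y;\Z).
\end{equation}
For $p=2$ this gives the single Kalb-Ramond charge of \cite{flavors}.

Massless four-dimensional $r$-forms correspond to closed $(p-r)$-forms on $Y$ that are co-closed with the weight $e^{(n+2-2p)A}$. By Hodge theory their number is the Betti number $b_{p-r}(Y)$. Our examples will be rational homology spheres, with $b_1=\dots=b_{n-1}=0$. For $4\le p\le n-1$ there is then no massless mode with $r=0,1,2,3$, and $\mathcal H$ is finite. Shrinking $g$ by a constant factor makes all KK masses arbitrarily large without changing any phase. So the hair has the non-decoupling property emphasized in \cite{flavors}.

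\section{Compactification and Exact Black Holes}

Put $m=n+2$ and $f=-mA$, and define on $Y$ the tensor
\begin{equation}\label{Rdef}
\R[g,f]=\Ric+\nabla^2f+\frac1m\,df\otimes df .
\end{equation}
It is unchanged by a constant rescaling of $g$ or a constant shift of $f$. For any Ricci-flat $g_X$, the Ricci tensor of (\ref{metric}) is
\begin{equation}\label{fullRic}
R_{MN}=\R_{MN}-\big(\Delta A+m|\nabla A|^2\big)(g_X+g)_{MN}.
\end{equation}
The second term vanishes on null vectors, and a null vector can have any component along $Y$. Hence the null energy condition is equivalent to $\R\ge0$.

Our examples will have $\R>0$. They can then be sourced by ordinary scalar fields. Take a sigma model with target $Y$, target metric $\R$, and potential $V=-m\,e^{-2A}(\Delta A+m|\nabla A|^2)$:
\begin{equation}\label{action}
S=\int\sqrt{-G}\,\Big(R-\R_{ab}(\phi)\,\partial_M\phi^a\partial^M\phi^b-V(\phi)-\tfrac12|dC_p|^2\Big).
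\end{equation}
For $dC_p=0$, Einstein's equations read
\[
R_{MN}=\R_{ab}\,\partial_M\phi^a\partial_N\phi^b+\frac Vm\,G_{MN}.
\]
With $\phi^a=y^a$ this is (\ref{fullRic}). The scalar equations follow from the Bianchi identity, because $d\phi$ is onto. Thus the theory that has the Minkowski vacuum (\ref{metric}) also has exact Kerr solutions with every hair in (\ref{hair}). All its kinetic terms are positive.

Finally, we say that $\ell$ resolves the background if, in the metric $g$,
\begin{equation}\label{resolved}
\mathrm{inj}(Y)\ge\ell,\qquad |\nabla^i\mathrm{Riem}|\le\ell^{-2-i},\qquad |\nabla^{i+1}A|\le\ell^{-1-i}\qquad(i=0,1),
\end{equation}
where inj is the injectivity radius. The squared masses of KK gravitons are the min-max values of $\int e^{mA}|\nabla\psi|^2/\int e^{mA}\psi^2$ \cite{DLT}. On a ball of radius $\ell/2$, the metric is uniformly comparable to a flat one and the weight to a constant. Packing and covering $Y$ by such balls shows that the number of masses below a large fixed multiple of $1/\ell$ is comparable to $N$.

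\section{Hair-Carrying Bubbles}

We need to insert torsion homology into a small ball while keeping $\R>0$. This is done by surgery, in the manner of Gromov and Lawson \cite{GL} and of \cite{RT}. The theorem on higher surgeries in \cite{RT} assumes $\Ric+\nabla^2f>0$ and a round, totally geodesic sphere. These assumptions fail for us, so we derive what we need. The formulas will also produce the throat of Section 5.

We start from a conformal identity of the type studied in \cite{Sturm}. Let $\hat g=e^{2\sigma}g$ and $\hat f=f+(n-2)\sigma$. Then
\begin{align*}
\widehat{\Ric}&=\Ric-(n-2)(\nabla^2\sigma-d\sigma^2)-\big(\Delta\sigma+(n-2)|\nabla\sigma|^2\big)g,\\
\hat\nabla^2\hat f&=\nabla^2\hat f-2\,d\sigma\,d\hat f+\langle\nabla\sigma,\nabla\hat f\rangle\, g ,
\end{align*}
where products of one-forms are symmetrized. Adding $d\hat f^2/m$ gives
\begin{equation}\label{conf}
\R[\hat g,\hat f]=\R[g,f]-\big(\Delta\sigma-\langle\nabla f,\nabla\sigma\rangle\big)g-\frac4m\big((n-2)\,d\sigma^2+2\,d\sigma\,df\big).
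\end{equation}

\subsection{Opening a Neck}

Suppose $\R>0$ near an embedded sphere $S^a$ with framed normal bundle, where $a\ge1$ and $b=n-a\ge3$. Set
\begin{equation}
\mu=b-2\ge1,\qquad \delta=\frac1{4mn},\qquad K=\mu+a\delta .
\end{equation}
The framing, made orthonormal, gives Fermi coordinates $z\in\mathbb R^b$ transverse to the sphere. Write $r=|z|$ and $t=-\log r$, and let a dot denote $d/dt$. The unit round metric on $S^a$ is $\gamma_a$. We deform the background in three steps as $t$ increases.

{\it First step.} Apply (\ref{conf}) with $\sigma=\sigma(t)$ and $0\le s\equiv\dot\sigma\le\delta$. Since $\Delta r=(b-1)/r+O(1)$, we have $\Delta\sigma=(\dot s-\mu s)/r^2+O(s/r)$. For small $r$ it follows that
\begin{equation}
\R[\hat g,\hat f]\ \ge\ \R[g,f]+\frac{\mu s-\dot s-4s^2-O(rs)}{r^2}\,g\ \ge\ \R[g,f]+\frac{s/2-\dot s}{r^2}\,g .
\end{equation}
Starting from $\sigma=0$, switch on $s$ over a unit interval of $t$, with an amplitude so small that $\R[g,f]>0$ dominates. Then let $s$ grow, with $\dot s\le s/4$, to the constant value $\delta$. Positivity is preserved.

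{\it Second step.} Write $g=\gamma+|dz|^2+e$, where $\gamma$ is the induced metric of the sphere and $e$ is smooth and $O(r)$. In the region $s=\delta$, replace $(g,f)$ by
\begin{equation}
g_1=(1-\chi)(\gamma+e)+\chi\gamma_a+|dz|^2,\qquad f_1=(1-\chi)f .
\end{equation}
Here $\chi=\chi(\epsilon(t-t_1))$ is a fixed smooth step from $0$ to $1$ that starts at $t_1$. The first coordinate derivatives of $g_1$ and $f_1$ are $O(1+\epsilon/r)$, and the second derivatives are $O(1+\epsilon/r^2)$. The $zz$ block of the inverse metric is the identity up to $O(r)$. Hence (\ref{conf}) gives
\begin{equation}
\R[\hat g_1,\hat f_1]\ \ge\ r^{-2}\big(\mu\delta-4\delta^2-O(\epsilon+r)\big)\,g_1 .
\end{equation}
This is positive for small $\epsilon$ and large $t_1$.

{\it Third step.} The background now has the exact form
\begin{equation}
e^{2\sigma}|dz|^2+e^{2\tau}\gamma_a,\qquad f=\mu\sigma+a\tau,
\end{equation}
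with $\tau=\sigma$. We keep $\dot\tau=\delta$ and let $s=\dot\sigma$ vary. The warped product formulas give
\begin{equation}
\begin{split}
\R={}&\frac{\mu s-\dot s}{r^2}\,|dz|^2-\Big(\mu s^2+a\delta^2-\frac{(\mu s+a\delta)^2}m\Big)\frac{dr^2}{r^2}\\
&+\Big(a-1+\mu\delta\,\frac{e^{2\tau-2\sigma}}{r^2}\Big)\gamma_a .
\end{split}
\end{equation}
For $\delta\le s\le1$, the radial component obeys
\[
r^2\R_{rr}\ \ge\ s(1-s)+\frac{s^2}m-a\delta^2-\dot s\ \ge\ \frac sm-a\delta^2-\dot s\ \ge\ \frac{3\delta}{4m}-\dot s .
\]
So we can raise $s$ from $\delta$ to $1$, with $0\le\dot s\le\delta/2m$, and all components stay positive.

Once $s=1$, the sphere $S^{b-1}$ has constant radius, which we take as the unit of length. We have reached the case $y=\zeta=1$ of the family
\begin{equation}\label{neck}
dt^2+x(t)^2\gamma_a+y(t)^2\gamma_{b-1},\qquad \dot x/x=\delta\,\zeta(t),\qquad \dot f=K\zeta(t).
\end{equation}
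For this family $\R$ is diagonal. Its eigenvalues along $t$, $S^a$ and $S^{b-1}$ are
\begin{equation}\label{eig}
\begin{aligned}
\R_t&=\mu\dot\zeta+\kappa\zeta^2-(\mu+1)\frac{\ddot y}y,\\
\R_x&=\delta\Big(-\dot\zeta+\mu\zeta^2-(\mu+1)\zeta\frac{\dot y}y\Big)+\frac{a-1}{x^2},\\
\R_y&=-\frac{\ddot y}y+\mu\,\frac{1-\dot y^2}{y^2}+\mu\zeta\frac{\dot y}y,
\end{aligned}
\end{equation}
where $\kappa=K^2/m-a\delta^2\ge\mu^2/m$.

Below we use functions $x,y,f$ that are $C^1$ and piecewise smooth, with $\R>0$ on both sides of each junction. This is enough, because $\R$ is affine in the second derivatives. Mollifying near a junction keeps them arbitrarily close to the segment between their one-sided values, and so preserves $\R>0$.

\subsection{Closing the Neck}

Shift the origin of $t$ into the neck, and for $t\ge0$ take $y=1$ and $\zeta=(1+t/2m)^{-1}$. Then $\dot\zeta=-\zeta^2/2m$, and the three eigenvalues (\ref{eig}) are positive. Moreover $x\propto\zeta^{-2m\delta}$ with $2m\delta<1$. Therefore $x\zeta\to0$ and $\dot x\to0$.

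At a large value $t_2$, continue $dt^2+x^2\gamma_a$ in a $C^1$ way as a round $(a+1)$-sphere, up to its pole. Its radius is $\rho=x/\sqrt{1-\dot x^2}$, evaluated at $t_2$, and the junction is close to its equator. Let $\dot f$ fall linearly to zero over the next length $\rho$, and vanish afterwards. On that interval $|\dot x/x|\le2/\rho$. So along the sphere the eigenvalues of $\R$ are at least
\begin{equation}
\frac a{\rho^2}-\frac{2K\zeta(t_2)}\rho ,
\end{equation}
which is positive because $\rho\,\zeta(t_2)\to0$. Along $S^{b-1}$ they equal $\mu$.

We have replaced a thin tube $S^a\times D^b$ by $D^{a+1}\times S^{b-1}$, keeping $\R>0$ and changing nothing outside the tube.

\subsection{The Bubble}

Let $n,p,q$ be as in (I), and put $j=\min(p-2,\,n-p+1)$. Then $j\ge2$ and $n\ge2j+1$, and $p-2$ equals $j$ or $n-j-1$.

Surgery on a standard $S^{j-1}\subset S^n$ gives $S^j\times S^{n-j}$. Since $n\ge2j+1$, a map of degree $q$ from $S^j$ to the first factor is homotopic to an embedding. Its normal bundle is stably trivial and has rank greater than $j$, so it is trivial. Let $Q$ be the result of a second surgery on this sphere. Both surgeries have $a\ge1$ and $b\ge3$.

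The manifold $Q$ bounds $W$, an $(n+1)$-ball with a $j$-handle and a $(j+1)$-handle attached with degree $q$. The only reduced homology of $W$ is $H_j(W)=\Z_q$. By Lefschetz duality, the only relative homology below the top degree is $H_{n-j}(W,Q)=\Z_q$. As $n-j\ne j$, the sequence of the pair gives
\begin{equation}
0\to H_{i+1}(W,Q)\to H_i(Q)\to H_i(W)\to0\qquad(0<i<n).
\end{equation}
Hence $Q$ is a rational homology sphere, and $H_{p-2}(Q)$ contains $\Z_q$.

Performing the two surgeries inside a ball of any background with $\R>0$ forms the connected sum with $Q$. It keeps $\R>0$ and leaves the outside of the ball untouched. We call the modified ball a bubble.

To count bubbles we need them to be identical. Suppose a family of backgrounds with $\R>0$ contains disjoint balls on which $(g,f)$ converges smoothly and uniformly, up to constant shifts of $f$, to one model with $\R>0$. Far enough along the family, a cutoff function makes the background exactly equal to the model on smaller balls, without losing positivity. We can then paste the same bubble into each of them. Starting from $S^n$, insertion of $k$ bubbles gives a rational homology sphere $Y$ with
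\begin{equation}\label{sum}
H_{p-2}(Y)=H_{p-2}(Q)^{k},\qquad\text{and so}\qquad \mathcal H\supset(\Z_q)^k .
\end{equation}

\section{As Many Flavors as Kaluza-Klein States?}

A bubble can be inserted anywhere, but its size depends on the local margin in the inequality $\R>0$. Smaller bubbles force a smaller $\ell$ and a larger $N$. Our task is to find large backgrounds that accept many bubbles of one fixed size.

\subsection{Strongly Warped Case}

Start from a round $S^n$ with $f=0$, and open a neck around a great two-sphere. Thus $a=2$ and $\mu=n-4\ge1$. Keep $y=\zeta=1$ in (\ref{neck}) over a long throat $0\le t\le L$, in which $x\propto e^{\delta t}$.

Closing this throat as in Section 4.2 would cost far more volume than the throat contains. We instead close the small sphere $S^{n-3}$. With $u=t-L\in[0,\pi/2]$, take
\begin{equation}
y=\cos u,\qquad \zeta=\max(1-u,\,0).
\end{equation}
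Since $(1-u)\tan u\le1$ on $[0,1]$, the formulas (\ref{eig}) give
\begin{equation}
\R_t\ge1,\qquad \R_y\ge1,\qquad \R_x\ge1/x^2>0 .
\end{equation}
The two junctions can be smoothed once for all $L$. Indeed, $x$ enters (\ref{eig}) only through the positive term $1/x^2$. That term is not needed at $u=0$. At $u=1$ the other terms of $\R_x$ stay non-negative if the smoothed $\zeta$ is non-negative and non-increasing. At $u=\pi/2$ the space closes smoothly, with $x$ and $f$ constant.

We obtain a background on $S^n$ with $\R>0$ and
\begin{equation}\label{vol}
\Vol\le C e^{2\delta L},\qquad w\le Ce^{KL/m}.
\end{equation}
The slab $L-10\le t\le L-1$ contains $k\ge c\,e^{2\delta L}$ disjoint balls of radius $2$. As $L\to\infty$, the background on these balls converges uniformly to the model
\begin{equation}
dt^2+e^{2\delta t}\,(d\xi_1^2+d\xi_2^2)+\gamma_{n-3},\qquad f=Kt .
\end{equation}
The eigenvalues of $\R$ for this model are $\kappa$, $\mu\delta$ and $\mu$, all positive. So we may insert the same bubble into each ball.

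The resulting space consists of a fixed initial region, the throat and its cap, and copies of one fixed bubble. Its curvature and $\nabla f$, together with their derivatives, are bounded independently of $L$. The volumes of unit balls are uniformly bounded below, and hence so is the injectivity radius \cite{CGT}. Therefore one length $\ell$ satisfies (\ref{resolved}) for all large $L$.

The bubbles change (\ref{vol}) only through the constants. Thus $N$ is comparable to $e^{2\delta L}$, and
\begin{equation}\label{result}
k\ge cN,\qquad w\le CN^{K/(2m\delta)}\le CN^{2n^2}.
\end{equation}
Together with (\ref{sum}) and Sections 2 and 3, this proves (I).

\subsection{Mildly Warped Case}

Take a round $S^n$ of large radius $R$ with $f=0$, so that $\R=(n-1)g/R^2$. This margin tends to zero, but we can concentrate it at isolated points. Choose $k\ge cR^{n-2}$ disjoint balls of radius $r_*=R^{2/n}$. In each, apply (\ref{conf}) with
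\begin{equation}
\sigma=\epsilon\,\chi(r/r_*)\,\psi(r),\qquad \psi=(1+r^2)^{1-n/2}.
\end{equation}
Here $r$ is the distance from the center, and the cutoff $\chi$ equals $1$ on $[0,\frac12]$ and vanishes near $1$. In flat space, for $n\ge4$,
\begin{equation}
-\Delta\psi=n(n-2)(1+r^2)^{-1-n/2},\qquad |\nabla\psi|^2\le(n-2)^2(1+r^2)^{-1-n/2}.
\end{equation}
The curvature of the sphere changes $\Delta\sigma$ by $O(r|\sigma'|/R^2)=O(\epsilon/R^2)$. In the cutoff region all terms involving $\sigma$ are $O(\epsilon r_*^{-n})=O(\epsilon/R^2)$. Hence, for small $\epsilon$,
\begin{equation}
\R[\hat g,\hat f]\ \ge\ \Big(\frac{n-1-C\epsilon}{R^2}+c\,\epsilon\,\chi\,(1+r^2)^{-1-n/2}\Big)g\ >\ 0 .
\end{equation}

Fix such an $\epsilon$ and let $R\to\infty$. Near every center the background converges to the model $e^{2\epsilon\psi}|dz|^2$, $f=(n-2)\epsilon\psi$ on $\mathbb R^n$, which has $\R>0$. Insert the same bubble at each center. Now $\ell$ and the bound on $w$ are independent of $R$, and $N$ is comparable to $R^n$. Hence $k\ge cN^{1-2/n}$, which proves (III).

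\section{Light Fronts and the Hidden Area Law}

We now prove (II). For $n=1$ we have $F\le1$, so let $n\ge2$. We set $\ell=1$, and all constants in this section depend only on $n$.

A Morse function on $Y$ gives a cell decomposition with one cell for each critical point. So $F$ is at most the number of its critical points. Following Grove and Shiohama and Gromov \cite{Gromov}, we obtain such a function from the distance to a point. We shall then bound its critical points by the area that a light front can lose.

\subsection{Counting Critical Points}

Choose a maximal $\frac1{10}$-separated set of points $y_i$. The balls $B_i=B(y_i,\frac15)$ cover $Y$. By (\ref{resolved}), there are at most $CN$ of them, and the doubled balls have bounded overlap. On each doubled ball the normal coordinates $x_i$ have bounded Christoffel symbols.

Let $\varphi$ be a smooth function with $|\nabla\varphi|,|\nabla^2\varphi|\le C$. Let $M$ be the number of balls $B_i$ that meet the set $Z=\{|\nabla\varphi|<\frac12\}$. We claim that
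\begin{equation}\label{morse}
F\le CM .
\end{equation}
To see this, take uniform cutoffs $\chi_i$, equal to $1$ on $B_i$ and supported in the doubled ball, and put
\[
\varphi_v=\varphi+\sum_i\chi_i\;v_i\cdot x_i .
\]
Choose the vectors $v_i$ independently and uniformly in a ball of radius $\eta$ in $\mathbb R^n$. Fix $\eta$ so that the gradient of the sum is always less than $\frac12$. All critical points of $\varphi_v$ then lie in $Z$.

With the other vectors held fixed, $\varphi_v=\psi+v_i\cdot x_i$ on $B_i$, where $|\partial^2\psi|\le C$. The critical points there are the solutions of $\partial\psi=-v_i$. By Sard's theorem they are almost surely non-degenerate. By the area formula their expected number is at most
\[
C\eta^{-n}\int_{B_i}|\det\partial^2\psi|\,d^nx\ \le\ C .
\]
Summing over the $M$ relevant balls, we see that some $\varphi_v$ is a Morse function with at most $CM$ critical points. This proves (\ref{morse}). The choice $\varphi=0$ gives $F\le CN$.

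\subsection{Topology Lies in the Shadow}

Let $o$ be a point where $A$ is maximal, and let $u=\dist(o,\cdot)$. The level sets of $u$ are the light fronts emitted from $\mathbb R^3\times\{o\}$ in the Minkowski vacuum. Call a point $y$ {\it lit} if $u(y)\ge\frac12$ and a minimizing geodesic from $o$ to $y$ continues to minimize for a further length $\frac12$. The remaining points form the {\it shadow} $\mathcal S$.

Let $\varphi(z)$ be the average of $u$ over $B(z,\epsilon)$, taken with a normalized smooth radial bump function. Since $u$ is 1-Lipschitz, differentiating the kernel gives $|\nabla\varphi|\le C$ and $|\nabla^2\varphi|\le C/\epsilon$.

Suppose $y$ is lit, and let $y_\mp$ be the points at distance $\frac12$ before and after it on the geodesic. The triangle inequality gives
\begin{equation}
u(y)+\tfrac12-\dist(y_+,z)\ \le\ u(z)\ \le\ u(y)-\tfrac12+\dist(y_-,z)\ \equiv\ h(z).
\end{equation}
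The two bounds are smooth on $B(y,\frac14)$, with bounded Hessians. They have the same value and gradient at $y$. Therefore $|u-h|\le C\epsilon^2$ on $B(y,3\epsilon)$.

Averaging changes $h$ by $O(\epsilon^2)$, because in normal coordinates the kernel is even and the volume element is $1+O(\epsilon^2)$. So on $B(y,2\epsilon)$ we have $|\varphi-h|\le C\epsilon^2$ and $|\nabla^2(\varphi-h)|\le C/\epsilon$. Taylor's formula along geodesics of length $\epsilon^{3/2}$ now gives
\[
|\nabla\varphi-\nabla h|\le C\sqrt\epsilon\qquad\text{on }B(y,\epsilon).
\]
Since $|\nabla h|=1$, we can fix $\epsilon\le\frac1{20}$, depending only on $n$, so that $|\nabla\varphi|\ge\frac12$ on this ball.

It follows that the $\epsilon$-ball about any point of $Z$ lies entirely in the shadow. Each ball counted by $M$ thus has a definite volume of shadow in its double. Bounded overlap and (\ref{morse}) give
\begin{equation}\label{shadow}
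F\le C\,\Vol(\mathcal S).
\end{equation}

\subsection{The Size of the Shadow}

Use geodesic polar coordinates about $o$. The volume element is $J(s,\theta)\,ds\,d\theta$, for $s$ less than the cut distance $s_c(\theta)$. On each ray, the points with $\frac12\le s\le s_c-\frac12$ are lit. The shadow therefore occupies a length at most $1$ of the ray, and
\begin{equation}\label{maxJ}
\Vol(\mathcal S)\le\int_{S^{n-1}}\max_{s\le s_c}J\;d\theta .
\end{equation}

Here the energy condition enters. Along a ray put
\[
\varrho=J^{1/(n-1)},\qquad U=e^{(f-f(o))/(n-1)} .
\]
Since $f$ is minimal at $o$, we have $1\le U^{n-1}\le w^m$. The Raychaudhuri inequality, $\R\ge0$ and $m>n-1$ give, with primes denoting $d/ds$,
\begin{equation}\label{ray}
\frac{\varrho''}\varrho\ \le\ -\frac{\Ric(\partial_s,\partial_s)}{n-1}\ \le\ \frac{f''}{n-1}+\frac{f'^2}{(n-1)^2}\ =\ \frac{U''}U .
\end{equation}
As in \cite{WY}, introduce $\lambda=\int_0^sU^{-2}ds$ and $\beta=\varrho/U$. Then $d\beta/d\lambda=U\varrho'-U'\varrho$. This starts at $1$ and is non-increasing by (\ref{ray}). So $\beta$ is a non-negative concave function on $[0,\lambda_c]$, where $\lambda_c=\lambda(s_c)$, and its maximum obeys $\beta_*\le\lambda_c$.

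A non-negative concave function lies above the triangle with the same base and apex. The volume per unit solid angle therefore satisfies
\begin{equation}
\mathcal V(\theta)\equiv\int_0^{s_c}J\,ds=\int_0^{\lambda_c}\beta^{n-1}U^{n+1}d\lambda\ \ge\ \frac{\lambda_c\,\beta_*^{n-1}}n\ \ge\ \frac{\beta_*^n}n .
\end{equation}
Consequently
\begin{equation}
\max_{s\le s_c}J\ \le\ w^m\beta_*^{n-1}\ \le\ w^m\big(n\mathcal V(\theta)\big)^{1-1/n}.
\end{equation}
Insert this in (\ref{maxJ}) and use H\"older's inequality with $\int\mathcal V\,d\theta=N$. The result is
\begin{equation}
\Vol(\mathcal S)\le C\,w^{n+2}N^{1-1/n}.
\end{equation}
With (\ref{shadow}), this proves (\ref{II}). Since we have bounded the total number of critical points, the same estimate holds for the sum of $F$ over all ranks $p$.

\section{Conclusions}

The reduction of a KK tower to a single quantum charge is special. In general, one antisymmetric tensor field can supply of order $N$ flavors and no more. For $n\ge5$ and $4\le p\le n-1$ this order is attained by exact black holes, with sources obeying the null energy condition and with a purely massive tower. At fixed mass and spin, such black holes have at least $q^{cN}$ sectors that can be told apart from a distance.

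This abundance requires a hierarchy of scales. By the area law, $F\ge cN$ forces $w\ge c'N^{1/(n(n+2))}$, while (\ref{result}) shows that a power of $N$ is enough. For unwarped compactifications obeying the energy condition, including all Ricci-flat ones, the number of flavors per KK state is at most $CN^{-1/n}$.

Some questions remain open. At bounded warping we have placed the optimal exponent between $1-2/n$ and $1-1/n$, but have not determined it. The scalar sector in (\ref{action}) is chosen to fit each background, and we have not studied its stability or its embedding in string theory. Finally, our probes are wrapped branes with their minimal coupling to a form field. We make no claim about the spin-2 boundary couplings or the solenoid detectors proposed in \cite{spin2,flavors}.

\begin{thebibliography}{99}

\bibitem{nohair} J.~D.~Bekenstein, Phys. Rev. D {\bf 5} (1972) 1239; {\bf 5} (1972) 2403.

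\bibitem{axion} M.~J.~Bowick, S.~B.~Giddings, J.~A.~Harvey, G.~T.~Horowitz and A.~Strominger, Phys. Rev. Lett. {\bf 61} (1988) 2823; T.~J.~Allen, M.~J.~Bowick and A.~Lahiri, Phys. Lett. B {\bf 237} (1990) 47.

\bibitem{discrete} L.~M.~Krauss and F.~Wilczek, Phys. Rev. Lett. {\bf 62} (1989) 1221; S.~Coleman, J.~Preskill and F.~Wilczek, ``Quantum hair on black holes,'' hep-th/9201059.

\bibitem{spin2} G.~Dvali, ``Black holes with quantum massive spin-2 hair,'' Phys. Rev. D {\bf 74} (2006) 044013, hep-th/0605295.

\bibitem{flavors} G.~Dvali, ``Black holes with flavors of quantum hair?,'' hep-th/0607144.

\bibitem{torsion} P.~G.~C\'amara, L.~E.~Ib\'a\~nez and F.~Marchesano, ``RR photons,'' arXiv:1106.0060; M.~Berasaluce-Gonz\'alez et al., ``Non-Abelian discrete gauge symmetries in 4d string models,'' arXiv:1206.2383.

\bibitem{species} G.~Dvali, ``Black holes and large $N$ species solution to the hierarchy problem,'' arXiv:0706.2050.

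\bibitem{sugra} ``Bounds on discrete gauge symmetries in supergravity,'' arXiv:2511.09613.

\bibitem{DLT} G.~B.~De~Luca and A.~Tomasiello, ``Leaps and bounds towards scale separation,'' arXiv:2104.12773; G.~B.~De~Luca, N.~De~Ponti, A.~Mondino and A.~Tomasiello, ``Gravity from thermodynamics: optimal transport and negative effective dimensions,'' arXiv:2212.02511.

\bibitem{SY} J.-P.~Sha and D.-G.~Yang, J. Diff. Geom. {\bf 33} (1991) 127.

\bibitem{RT} P.~Reiser and F.~Tripaldi, ``Surgery and positive Bakry-\'Emery Ricci curvature,'' arXiv:2410.18859.

\bibitem{HNW} E.~Hupp, A.~Naber and K.-H.~Wang, ``Lower Ricci curvature and nonexistence of manifold structure,'' arXiv:2308.03909.

\bibitem{CS} J.~Cheeger and J.~Simons, ``Differential characters and geometric invariants,'' Lecture Notes in Math. {\bf 1167} (1985) 50.

\bibitem{GL} M.~Gromov and H.~B.~Lawson, Ann. of Math. {\bf 111} (1980) 423.

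\bibitem{Sturm} K.-T.~Sturm, ``Ricci tensor for diffusion operators and curvature-dimension inequalities under conformal transformations and time changes,'' J. Funct. Anal. {\bf 275} (2018) 793.

\bibitem{CGT} J.~Cheeger, M.~Gromov and M.~Taylor, J. Diff. Geom. {\bf 17} (1982) 15.

\bibitem{Gromov} K.~Grove and K.~Shiohama, Ann. of Math. {\bf 106} (1977) 201; M.~Gromov, ``Curvature, diameter and Betti numbers,'' Comment. Math. Helv. {\bf 56} (1981) 179.

\bibitem{WY} W.~Wylie and D.~Yeroshkin, ``On the geometry of Riemannian manifolds with density,'' arXiv:1602.08000.

\end{thebibliography}

\end{document}
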